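\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\A}{\mathcal{A}}

\title{The 9-loop $\beta$-function of the 2D non-Abelian Thirring model
at arbitrary level, and its all-orders form near SO(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ludwig and Wiese showed that the $\beta$-function conjectured by Gerganov,
LeClair and Moriconi for the non-Abelian Thirring model misses a 4-loop term
at level $k=0$. We derive the $\beta$-function to 9-loop order for every
simple group and every level, and to order $1/k^9$ exactly in $kg$. We show
that its scheme-independent part is fixed, to this order, by the SO($N$) model
at first order in $N-2$. Starting from the known Bethe-ansatz solution, we
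obtain the latter to all orders: it is the image of the conjectured formula
under the mKdV hierarchy, with times given by odd zeta values. The 4-loop
coefficient is $\zeta(3)/8$, and not the published $\pi(6+\pi^2)/240$. We
confirm this by direct integration.
\end{abstract}

\tableofcontents

\section{Introduction}

A two-dimensional conformal field theory with a level-$k$ current algebra can
be perturbed by the product of its left and right currents. The resulting
non-Abelian Thirring model includes the Gross-Neveu models and the
$\lambda$-deformed WZW models. Its continuation in the number of species
describes disordered fermions.

Kutasov \cite{Kutasov} found that at large $k$ the coupling obeys
\begin{equation}\label{GLM}
\frac{\rmd g}{\rmd l}=\frac12\,\frac{h\,g^2}{(1+kg/4)^2}\ ,
\end{equation}
where $l$ is the logarithm of the length scale and $h=C_2$ is the dual Coxeter
number. Gerganov, LeClair and Moriconi \cite{GLM} conjectured that
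(\ref{GLM}) is exact. Ludwig and Wiese \cite{LW} then found, at $k=0$, a
4-loop term proportional to a quartic invariant $d_2$, which no choice of
cutoff removes.

Several results have been added since. The order $1/k^2$ was computed in
\cite{GSSS,HLT}, and the large-$N$ limit to fourth order in the coupling in
\cite{LS}. Neither involves an invariant other than $h$. For SU($N$) at $k=0$,
Bykov \cite{Bykov} obtained a 4-loop term proportional to $N^2\zeta(3)$ in a
momentum-subtraction scheme, and noted that an $N$-dependent redefinition of
$g$ cancels it. For SO($N$) at $k=1$, the Gross-Neveu model, four loops are
known \cite{GLS,SSSU}. Formula (\ref{GLM}) has also reappeared in 4D
Chern-Simons theory \cite{AY}. To our knowledge, no scheme-independent
correction to (\ref{GLM}) has been determined beyond four loops.

Here we determine all such corrections up to nine loops, and one infinite
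family of them to all orders. Sections \ref{results} and \ref{conclusion} can
be read without the derivation.

\section{Presentation of results}\label{results}

We write $y=g/4$, $\lambda=ky$, $\beta=\rmd y/\rmd l$ and $\zeta_n=\zeta(n)$.
A simple Lie algebra is described by its Vogel parameters $\alpha_i$
\cite{Vogel}, listed in table \ref{table}. They enter through
\begin{equation}
h=\alpha_1+\alpha_2+\alpha_3\ ,\qquad s=\sum_{i<j}\alpha_i\alpha_j\ ,\qquad
\omega=\prod_i(h+\alpha_i)\ ,
\end{equation}
which have degrees 1, 2 and 3. The invariant of \cite{LW} is
$d_2=\frac38h^4-\frac3{16}h\omega$.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
 & $(\alpha_1,\alpha_2,\alpha_3)$ & $h$ & $s$ & $\omega$\\ \hline
SU($N$) & $(-2,2,N)$ & $N$ & $-4$ & $2N(N^2-4)$\\
SO($N$) & $(-2,4,N-4)$ & $N-2$ & $2N-16$ & $2(N+2)(N-3)(N-4)$\\
Sp($N$) & $(-2,1,\frac N2+2)$ & $\frac N2+1$ & $-\frac N2-4$ &
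$\frac14(N-2)(N+3)(N+4)$
\end{tabular}
\caption{Group invariants. For $G_2,F_4,E_6,E_7,E_8$ the parameters are
$(-2,m+4,2m+4)$ with $m=-\frac23,1,2,4,8$.}\label{table}
\end{table}

We call a scheme \emph{group-independent} if its cutoff and subtractions act on
the integrals and not on the group factors. This is the class of schemes
considered in \cite{LW}. Our main result is that in one such scheme, for every
simple group and every $k$,
\begin{align}
\frac{\beta}{2h}={}&\frac{y^2}{(1+\lambda)^2}
-3\zeta_3\,\omega\,y^5\left(1-14\lambda+104\lambda^2-536\lambda^3
+2164\lambda^4-7312\lambda^5\right)\nonumber\\
&+\tfrac{15}2\zeta_5\,s\omega\,y^7\left(4-93\lambda+1107\lambda^2
-8933\lambda^3\right)
+\tfrac{27}4\zeta_3^2\,\omega^2y^8\left(13-380\lambda+5573\lambda^2\right)
\nonumber\\
&-\tfrac{63}2\zeta_7\,s^2\omega\,y^9\,(15-506\lambda)
-3960\,\zeta_3\zeta_5\,s\omega^2y^{10}+O(y^{11})\ .\label{nine}
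\end{align}
Once the coupling of the Abelian theory is normalized as in (\ref{abelian})
below, \emph{every coefficient in (\ref{nine}) is the same in all
group-independent schemes}. A change of scheme only adds multiples of $h$ to the
right-hand side.

The powers of $\lambda$ can be summed. Set
\begin{equation}\label{vars}
\rho=\frac{y(1-\lambda)}{(1+\lambda)^3}\ ,\quad
w=\frac{\lambda}{(1-\lambda)^2}\ ,\qquad
\tau_3=-\frac{\zeta_3\,\omega}4\ ,\quad
\tau_5=\frac{\zeta_5\,s\omega}{16}\ ,\quad
\tau_7=-\frac{\zeta_7\,s^2\omega}{64}\ .
\end{equation}
Then
\begin{equation}\label{resummed}
\frac\beta{2h}=\frac{y^2}{(1+\lambda)^2}\Big[1+\tau_3M_3+\tau_5M_5
+\tau_3^2M_{33}+\tau_7M_7+\tau_3\tau_5M_{35}+\dots\Big]\ ,
\end{equation}
where the omitted terms contribute to $\rmd\lambda/\rmd l$ at order $1/k^{10}$,
and
\begin{align}
M_3&=12\rho^3(1+2w^2+2w^3)\ ,\nonumber\\
M_5&=120\rho^5(4-5w+15w^2+28w^3+34w^4+18w^5)\ ,\nonumber\\
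M_{33}&=36\rho^6(39-126w+240w^2+400w^3+700w^4+736w^5+336w^6)\ ,\nonumber\\
M_7&=504\rho^7(60-224w+504w^2+702w^3+1595w^4+2288w^5+1950w^6+750w^7)\ ,
\nonumber\\
M_{35}&=720\rho^8(352-2060w+5069w^2+4086w^3+13636w^4+25568w^5\nonumber\\
&\hspace{5em}+31916w^6+24000w^7+8208w^8)\ .\label{M}
\end{align}

At four loops, (\ref{nine}) reads
\begin{equation}\label{four}
\frac{\rmd g}{\rmd l}=\frac12\,\frac{h\,g^2}{(1+kg/4)^2}
+\frac{\zeta_3}8\Big(d_2-\frac38h^4\Big)g^5+O(g^6)\ .
\end{equation}
The $h^4$ term is scheme dependent. The coefficient of $d_2$ is not, and in our
sign convention Ref.~\cite{LW} gives $\pi(6+\pi^2)/240$ for it. The conclusion
of that paper stands, but this number must be replaced by $\zeta_3/8$.

We also obtain a result to all orders. For SO($N$), the series
\begin{equation}\label{Bdef}
B(y):=\lim_{N\to2}\frac{\beta}{2(N-2)}
\end{equation}
is scheme independent. Introduce a variable $b$ by $B=-\rmd y/\rmd b$, and put
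$\lambda=\tanh\varphi(b)$. Then $\varphi(b)$ is obtained from the function
that corresponds to (\ref{GLM}) by running the mKdV flows (\ref{mkdv}) for the
times
\begin{equation}\label{times}
\tau_n=\frac{2(2-2^n)}n\,\zeta_n\ ,\qquad n=3,5,7,\dots
\end{equation}
At $k=0$ the flows are linear and give, as a series in $1/b$,
\begin{equation}\label{laplace}
y(b)=\int_0^\infty\rmd x\;\rme^{-bx}\,
\frac{\Gamma(1-x)^2\,\Gamma(1+2x)}{\Gamma(1+x)^2\,\Gamma(1-2x)}\ .
\end{equation}
It follows that $B$ diverges at $k=0$. Hence (\ref{GLM}) cannot be repaired by
any formula that is jointly analytic in $g$ and $N$ near $g=0$, $N=2$.

The derivation uses two published results: Vogel's description of group
factors, and the Bethe-ansatz solution of the SO($N$) model. The second rests
on the usual assumptions of that method, including the string hypothesis, and
our results beyond four loops depend on it. Equation (\ref{four}) does not,
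since it also follows from Kutasov's result and appendix \ref{app:four}.

Section \ref{model} states the two inputs and reduces the problem to
(\ref{Bdef}). Section \ref{calc} computes $B$ and compares it with perturbation
theory. Appendix \ref{app:large} derives the initial condition of the flows,
and appendix \ref{app:four} evaluates the 4-loop integral directly.

\section{Model and method}\label{model}

\subsection{Group factors and changes of scheme}\label{schemes}

The currents obey
$J^A(z)J^B(0)\sim\frac k2\delta^{AB}/z^2+f^{ABC}J^C(0)/z$, with
$f^{ABC}f^{ABD}=h\,\delta^{CD}$, and likewise for $\bar J$. The perturbation is
$J^A\bar J^A$, with the sign for which $g>0$ is marginally relevant.

Current correlators are built from trees of structure constants and powers of
$k$. An $n$-loop correction to the coupling is therefore a sum of integrals
that do not depend on the group or on $k$. Each is multiplied by $k^{n-m}$ and
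by the group factor of a connected trivalent graph with two legs and $2m$
vertices. Let $V_m$ be the span of these factors. In a group-independent
scheme, the coefficient of $y^{n+1}$ in $\beta$ lies in
$\bigoplus_mk^{n-m}V_m$. Two such schemes are related by
$y\to y+\sum_nc_ny^{n+1}$, with $c_n$ in the same space.

\medskip\noindent
\emph{Input 1} (\cite{Vogel,Kneissler}; see also \cite[\S10.2.4]{Ohtsuki}).
For $m\ge1$ one has $V_m=h\,\Lambda_{m-1}$, where $\Lambda_d$ is the span of
the group factors of antisymmetric vertex corrections with $2d+1$ vertices. For
$d\le8$, $\Lambda_d$ is exactly the degree-$d$ part of
$\mathbb R[h]\oplus\omega\,\mathbb R[h,s,\omega]$.
\medskip

If the structure constants vanish, the model is a free boson and $\beta=0$. Its
Luttinger parameter $K$, the charge susceptibility divided by its value at
$g=0$, is a series in $\lambda$. We fix the $m=0$ parts of the $c_n$ by
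requiring
\begin{equation}\label{abelian}
K=\frac{1-\lambda}{1+\lambda}\qquad\text{in the Abelian theory.}
\end{equation}
All remaining $c_n$ are divisible by $h$, and so is $\beta$. Thus $\beta/2h$ is
invariant modulo $h$. In particular $B$ is invariant to all orders.

Conversely, $y\to y+c_ny^{n+1}$ changes $\beta/2h$ by $(n-1)c_ny^{n+2}$ plus
higher orders. Proceeding order by order, one removes from $\beta/2h$ every
term whose group factor lies in $h\Lambda_{m-1}$. The only exception would be
the 2-loop term $hy^3$, which is absent \cite{LW}. By Input 1, the group
factors of degree at most 8 that remain are
\begin{equation}\label{monomials}
1,\quad\omega,\quad s\omega,\quad\omega^2,\quad s^2\omega,\quad s\omega^2,
\qquad\text{of degrees }0,3,5,6,7,8\ .
\end{equation}
At a given loop order they multiply different powers of $k$. None of them
vanishes for SO($N$) at $N=2$, where $(h,s,\omega)=(0,-12,16)$. Hence \emph{$B$
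determines all their coefficients, for all simple groups at once.}

\subsection{The SO($N$) model in an external field}

The SO($N$) model at level $k$ is realized by $k$ flavors of $N$ Majorana
fermions. Couple a field $H$ to the generator of rotations in one plane, and
let $f(H)$ be the ground-state energy density. Define $K(H)$ and $y_H$ by
\begin{equation}\label{yH}
K(H):=-\frac\pi k\,\frac{\rmd^2f}{\rmd H^2}=\frac{1-ky_H}{1+ky_H}\ .
\end{equation}
At large $H$, $y_H$ has a perturbative expansion in the running coupling $y$ at
$l=-\ln H$. Its coefficients are polynomials in $N$. At $N=2$ the model is
Abelian, so (\ref{abelian}) gives $y_H=y$. We may therefore compute
(\ref{Bdef}) from $y_H$, although $y_H$ itself is not a group-independent
coupling.

\medskip\noindent
\emph{Input 2} (Bethe ansatz \cite{PW,ORW,BR}; for $k=1$ see \cite{FNW}). Let
$N\ge8$ be even and $k\ge1$ an integer. The vacuum is a sea of $k$-strings on
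each node of the Dynkin diagram, and the particles are holes in these seas. In
terms of $r=h\theta$, with $\theta$ the rapidity, the kernel of the
zero-temperature equations for the holes has the Fourier transform
\[
\rme^{\pi k|p|}\,\frac{\sinh\pi p}{\sinh\pi kp}\,(2\cosh\pi p-I)^{-1}\ ,
\]
where $I$ is the incidence matrix. In the field $H$ only the vector particle,
of mass $m$, condenses. The corresponding diagonal element is
\begin{equation}\label{R}
R(p)=\rme^{\pi k|p|}\,\frac{\sinh\pi p}{\sinh\pi kp}\,
\frac{\cosh[\pi(h/2-1)p]}{\cosh(\pi hp/2)}\ ,
\end{equation}
and the energy follows from
\begin{align}
&\int_{-b/2}^{b/2}\rmd r'\,R(r-r')\,\epsilon(r')=H-m\cosh\frac rh\ ,\qquad
\epsilon(\pm b/2)=0\ ,\nonumber\\
&f(H)-f(0)=-\frac m{2\pi h}\int_{-b/2}^{b/2}\rmd r\,\epsilon(r)\cosh\frac rh\ .
\label{BA}
\end{align}

Equations of this kind have been matched to perturbation theory in
\cite{FNW,EH,AHP} and expanded to high orders in \cite{Volin,MR}. They were
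continued in $N$ in \cite{Fendley}, and expanding about $N=2$ goes back to
\cite{CH}. We shall only need to continue polynomials in $N$, which is
unambiguous. The coefficients of $B$ are also polynomials in $k$, so positive
integer levels determine them for all $k$.

\section{Calculation}\label{calc}

From now on a prime on a function denotes $\rmd/\rmd b$.

\subsection{The susceptibility}

Since $R(p)>0$ and $R(\infty)=1$, the operator in (\ref{BA}) has an inverse
$1+\mathcal L$ on the interval. Let $u=\mathcal L(\frac b2,-\frac b2)$ and
$\psi_i=R^{-1}j_i$. Differentiating the integral equation with respect to $r$
and $b$ gives Krein's relations \cite{Krein}
\begin{equation}
\big[\psi_1(\tfrac b2)\big]'=\tfrac12(R^{-1}\partial_rj_1)(\tfrac b2)
+u\,\psi_1(-\tfrac b2)\ ,\qquad
\Big[\int j_1\psi_2\Big]'=\psi_1(\tfrac b2)\,\psi_2(\tfrac b2)\ ,
\end{equation}
the second for even $j_1,j_2$. Let $Z,P,Q$ be the values $\psi(\frac b2)$ for
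$j=1$, $\cosh\frac rh$, $\sinh\frac rh$. Then
\begin{equation}
Z'=uZ\ ,\qquad P'=\frac Q{2h}+uP\ ,\qquad Q'=\frac P{2h}-uQ\ .
\end{equation}
The boundary condition in (\ref{BA}) says $H=mP/Z$. The density
$-\rmd f/\rmd H$ has the $b$-derivative $mZP/(2\pi h)$. With $v=Q/P$ and
$Z=\sqrt k\,\rme^{-\varphi}$, so that $u=-\varphi'$, we obtain
\begin{equation}\label{Kv}
K(H)=\frac{\rme^{-2\varphi}}v\ ,\qquad(\ln H)'=\frac v{2h}\ ,\qquad
1-v^2=2h\,(v'+2uv)\ .
\end{equation}
At large $b$ one has $u\to0$ and $v\to1$, and the last equation is solved by
iteration. It remains to find $\varphi(b)$.

\subsection{Wiener-Hopf factorization}

Write $R(p)=1/[G(p)G(-p)]$, with $G$ analytic and nonzero in the upper half
plane. Explicitly,
\begin{equation}
G(ix)=\sqrt k\;\rme^{Cx}x^{kx}\,
\frac{\Gamma(1+x)\,\Gamma(\frac12+(\frac h2-1)x)}
{\Gamma(1+kx)\,\Gamma(\frac12+\frac h2x)}\ ,
\end{equation}
where $C$ is fixed by $G(\infty)=1$. Let
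$\Psi(p)=1+\int_0^b\rmd t\,\rme^{ipt}\mathcal L(\frac b2-t,\frac b2)$, so that
$\Psi(0)=Z$. The equation for $\mathcal L$ states that
$R(p)\Psi(p)=X(-p)+\rme^{ipb}Y(p)$, where $X-1$ and $Y$ are analytic and decay
in the upper half plane. Define $c=G\,(X+Y)$ and
$\sigma(p)=\rme^{ipb}G(-p)/G(p)$. Combining the equations at $p$ and $-p$ gives
\begin{equation}
c(-p)+\sigma(p)\,c(p)=\big[\Psi(p)+\rme^{ipb}\Psi(-p)\big]/G(p)\ .
\end{equation}
Setting $p=0$ shows that $c(0)=\rme^{-\varphi}$. The right-hand side is
analytic in the upper half plane, so Cauchy's theorem yields
\begin{equation}
c(p)=1+\int_{-\infty}^\infty\frac{\rmd q}{2\pi i}\,
\frac{\sigma(q)\,c(q)}{p+q}\ ,\qquad\mathrm{Im}\,p>0\ .
\end{equation}

Fold the contour around the positive imaginary axis, $q=ix$. The poles of
$\sigma$ give terms exponentially small in $b$. These are powers of $m/H$,
which do not belong to perturbation theory. The discontinuity of $(-x)^{-kx}$
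gives a factor $-2i\sin\pi kx$. Writing $c_+(x)=c(ix)$, we find
$c_+=1-\A c_+$, where
\begin{equation}\label{hankel}
(\A\psi)(x)=\int_0^\infty\frac{\mu(t)\,\psi(t)}{x+t}\,\rmd t\ ,\qquad
\mu(x)=\frac{kx\;x^{-2kx}}{\Gamma(1-kx)^2}\,
\exp\Big(-bx+\sum_{n=3,5,\dots}\tau_nx^n\Big)\ .
\end{equation}
We have absorbed a constant into $b$. The Taylor series of the
$k$-independent Gamma functions give
\begin{equation}\label{tauh}
\tau_n(h)=\frac{2\zeta_n}n\Big\{1+(2^n-1)\Big[\big(\tfrac h2-1\big)^n
-\big(\tfrac h2\big)^n\Big]\Big\}\ .
\end{equation}
These are polynomials in $h$, equal to (\ref{times}) at $h=0$.

The integrals in (\ref{hankel}) are dominated by $x\sim1/b$, so $\A=O(1/b)$.
The Neumann series therefore defines $\varphi$ uniquely as a series in $1/b$
and $\ln b$, for arbitrary values of the $\tau_n$. The identities below are
identities between such series.

\subsection{The mKdV flows}

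The link between kernels of the form (\ref{hankel}) and the mKdV hierarchy is
known \cite{TW}. We derive the version needed here. Let $c_\pm=1\mp\A c_\pm$
and $\langle\psi\rangle=\int\mu\psi$. We have $\mu'=-x\mu$ and
$\A(x\psi)=\langle\psi\rangle-x\A\psi$. It follows that
\begin{equation}\label{ZS}
c_\pm'=\frac x2\,(c_\pm-c_\mp)\pm u\,c_\pm\ ,\qquad
u=\tfrac12\langle c_++c_-\rangle\ ,
\end{equation}
because $1\pm\A$ maps both sides to $x(c_\pm-1)\pm\langle c_\pm\rangle$. At
$x=0$ this shows that $u=-\varphi'$ as before, and that $c_+(0)c_-(0)=1$.

Partial fractions give $(1+\A)(c_-/x)=c_-(0)/x$. Since the kernel $1/(x+t)$ is
symmetric, a variation of $\mu$ changes $c_+(0)$ by
$-\int\delta\mu\;c_+\,(1+\A)^{-1}x^{-1}$. Hence
\begin{equation}
F_n:=\frac{\partial\varphi}{\partial\tau_n}=\langle x^{n-1}c_+c_-\rangle\ .
\end{equation}
This includes $F_1=u$, if $\tau_1$ denotes a shift of $-b$. Now let
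$\Pi=\rme^{-bx}c_+c_-$ and $\Sigma_\pm=\rme^{-bx}(c_+^2\pm c_-^2)$. By
(\ref{ZS}),
\[
\Pi'=-\tfrac x2\Sigma_+\ ,\qquad\Sigma_+'=-2x\Pi+2u\Sigma_-\ ,\qquad
\Sigma_-'=2u\Sigma_+\ .
\]
Eliminating $\Sigma_\pm$ gives $x^2\Pi=\Pi''-4u\,\partial^{-1}(u\Pi')$, with
$\partial^{-1}=-\int_b^\infty$. Therefore
\begin{equation}\label{mkdv}
\frac{\partial\varphi}{\partial\tau_n}=F_n\ ,\qquad F_1=u=-\varphi'\ ,\qquad
F_{n+2}=F_n''-4u\,\partial^{-1}(uF_n')\ .
\end{equation}
This is the mKdV hierarchy, starting with $F_3=u''-2u^3$.

Define $\lambda=ky=\tanh\varphi$ and $B_\tau(y)=-y'$. Appendix \ref{app:large}
shows that at $\tau=0$
\begin{equation}\label{B0}
B_0=\frac{y^2}{(1+\lambda)^2}\ .
\end{equation}
Regard $b$ as a function of $y$. Then (\ref{mkdv}) becomes
\begin{equation}\label{hodo}
\frac{\partial b}{\partial\tau_n}\Big|_y=E_n:=\frac{F_n}u\ ,\qquad
\frac{\partial\ln B_\tau}{\partial\tau_n}\Big|_y=-E_n'\ ,
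\end{equation}
with $\rmd/\rmd b=-B_\tau\partial_y$ and $u=kB_\tau/(1-\lambda^2)$. So $B_\tau$
is a power series in $y$. Its coefficient of $y^{n+2}$ is a homogeneous
polynomial of degree $n$ in $k$ and the $\tau_j$, where $\tau_j$ has degree
$j$.

We can now take the limit $N\to2$. By (\ref{Kv}), the $\beta$-function of
$y_H$, divided by $2h$, is $-y_H'/v$. By (\ref{Kv}) and (\ref{tauh}), its
coefficients are polynomials in $h$. They agree with those of perturbation
theory for infinitely many $N$, and hence identically. At $h=0$, (\ref{Kv})
gives $v=1$, and (\ref{yH}) gives $ky_H=\tanh\varphi$. Thus $B=B_\tau$ at the
times (\ref{times}), which is the all-orders statement of section
\ref{results}.

\subsection{The $\beta$-function up to 9-loop order}

At $\tau=0$ one has $u=\rho w$, in the variables (\ref{vars}). All derivatives
follow from
\begin{equation}\label{rule}
(\rho^nw^j)'=-\rho^{n+1}\big[(n+j)\,w^j+(4j-2n)\,w^{j+1}\big]\ .
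\end{equation}
The recursion (\ref{mkdv}) gives
\begin{align}
E_3&=2\rho^2(3+4w+3w^2)\ ,\nonumber\\
E_5&=6\rho^4(20+12w+58w^2+80w^3+45w^4)\ ,\\
E_7&=4\rho^6(1260-1872w+6066w^2+12524w^3+20097w^4+18900w^5+7875w^6)\ .\nonumber
\end{align}
By (\ref{hodo}), the terms of $B_\tau/B_0$ linear in $\tau$ have the
coefficients $M_n=-E_n'$.

A change $\delta\tau_n$ at fixed $y$ multiplies both $u$ and $\rmd/\rmd b$ by
$1+M_n\delta\tau_n$. Applied to $E_3=u''/u-2u^2$, this gives
\begin{equation}
E_{3n}:=\frac{\partial^2b}{\partial\tau_3\partial\tau_n}
=2E_3M_n+3\,\frac{u'}u\,M_n'+M_n''\ ,
\end{equation}
that is,
\begin{align}
E_{33}&=24\rho^5(21-28w+72w^2+162w^3+192w^4+96w^5)\ ,\\
E_{35}&=720\rho^7(48-171w+363w^2+616w^3+1332w^4+1874w^5+1552w^6+576w^7)\ .
\nonumber
\end{align}
Up to degree 8 we have
\[
\frac{B_0}{B_\tau}=1+\Big(\tau_3E_3+\tau_5E_5+\tau_7E_7+\tfrac12\tau_3^2E_{33}
+\tau_3\tau_5E_{35}\Big)'\ ,
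\]
with the derivative (\ref{rule}). Inverting gives
$M_{33}=M_3^2-\frac12E_{33}'$ and $M_{35}=2M_3M_5-E_{35}'$. This produces the
polynomials (\ref{M}).

Finally we restore the group dependence. The times (\ref{times}) are
$\tau_3=-4\zeta_3$, $\tau_5=-12\zeta_5$ and $\tau_7=-36\zeta_7$. By section
\ref{schemes}, each term of degree at most 8 is a multiple of the one monomial
of that degree in (\ref{monomials}), evaluated at $s=-12$, $\omega=16$. This
forces the substitution (\ref{vars}) and establishes (\ref{resummed}).
Expanding in $\lambda$ gives (\ref{nine}).

\subsection{Level zero}

For $k\to0$ one has $\varphi\simeq ky$, and the nonlinear terms in (\ref{mkdv})
drop out. The flows become $\partial y/\partial\tau_n=(-\partial_b)^ny$, with
$y=1/b$ at $\tau=0$. Their solution is $y=\sum_nn!\,S_n\,b^{-n-1}$, where
$\sum_nS_nx^n=\exp\sum_n\tau_nx^n$. For the times (\ref{times}) this generating
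function is the ratio of Gamma functions in (\ref{laplace}).

That ratio has a pole at $x=-\frac12$, so the series for $y(b)$ diverges.
Suppose that $B=y^2+O(y^5)$ converged. Then $b=-\int\rmd y/B$ would be
meromorphic with a simple pole at $y=0$, and $y$ would be analytic in $1/b$.
This is a contradiction, so $B$ diverges.

\subsection{Comparison with perturbation theory}

The derivation has no adjustable parameter. It can be tested at three values of
the level, against calculations that do not use integrability.

For $k\to\infty$, (\ref{B0}) is Kutasov's formula to all orders in $\lambda$.
Moreover $\rho$ and $w$ are invariant under
$(\lambda,k)\to(1/\lambda,-k)$, so (\ref{resummed}) respects the duality of
\cite{Kutasov2}, taken modulo $h$.

For $k=0$, the 4-loop integral is evaluated in appendix \ref{app:four}. It
gives the coefficient $\zeta_3/8$ of (\ref{four}).

For $k=1$, the model is the Gross-Neveu model with $N/2$ Dirac fermions. Let
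$e$ be the coupling of \cite{SSSU}, with their evanescent couplings and their
parameter $a_{3,1}$ set to zero. At $N=2$, their Eqs.~(27) and (34) give
\begin{equation}
\frac1{2h}\frac{\rmd e}{\rmd l}=e^2-2e^3+5e^4-(4+48\zeta_3)\,e^5\ ,\qquad
K=1-2e+2e^2+2e^3-6e^4\ .
\end{equation}
Here we used that $K$ is the scaling dimension of $\bar\psi\psi$ in the Abelian
model. By (\ref{abelian}), $y=e-2e^3+O(e^5)$, and so
\begin{equation}
B=y^2-2y^3+3y^4-(4+48\zeta_3)\,y^5+O(y^6)\ .
\end{equation}
This is (\ref{nine}) at $k=1$, $\omega=16$.

\section{Conclusion and further perspectives}\label{conclusion}

Starting from the Bethe ansatz, we have found every scheme-independent
coefficient of the $\beta$-function up to nine loops and up to order $1/k^9$,
for all simple groups. For SO($N$) at first order in $N-2$ the result extends
to all loops. The conjectured formula (\ref{GLM}) is the initial condition of
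an integrable hierarchy, and the corrections are its evolution.

This also reconciles the viewpoints of \cite{LW} and \cite{Bykov}. The 4-loop
term is cancelled by $y\to y+c\,\omega y^4$ for a suitable $c$. But $\omega$ is
not the group factor of any 3-loop correction to the coupling, so no cutoff
generates this redefinition. For SO($N$) it spoils (\ref{abelian}) at $N=2$,
and merely moves $\zeta_3$ into the exponents of the Abelian model.

Our argument for general groups stops at ten loops, where $s^3\omega$ and
$\omega^3$ have the same degree and $B$ fixes only one combination of their
coefficients. At $h=0$, both (\ref{vars}) and (\ref{times}) agree with
\begin{equation}
\exp\sum_n\tau_nx^n=\prod_{i=1}^3
\frac{\Gamma(1+\alpha_ix/2)}{\Gamma(1-\alpha_ix/2)}\ ,
\end{equation}
which has the form of the Virasoro-Shapiro amplitude. We conjecture that these
times give $\beta/2h$ modulo $h$ to all orders. We have not derived this. The
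superalgebras $D(2,1;\alpha)$, which fill the locus $h=0$, are the natural
place to test it.

\appendix
\section*{Appendices}

\section{The solution at $\tau=0$}\label{app:large}

Rescaling $x$ and $b$, and shifting $b$, sets $k=1$ in (\ref{hankel}). Define
$\lambda(b)$, $\xi$ and $\kappa$ by
\begin{equation}
b=\frac1\lambda-\lambda-2\ln\lambda-2\ ,\qquad
\xi=\frac{(1-\lambda)^2}\lambda\ ,\qquad\kappa=\frac{1-\lambda}{1+\lambda}\ .
\end{equation}
Then $-\lambda'=\lambda^2/(1+\lambda)^2$, $\xi'=\kappa$,
$\kappa^{-2}=1+4/\xi$ and $b=\xi+2\ln\xi+O(1/\xi)$. Let
$W(t)=W_{-x,1/2}(t)$ be the Whittaker function, which obeys
$\partial_t^2W=(\frac14+\frac xt)W$. We claim that
\begin{equation}\label{whit}
c_-=\kappa^{-1/2}x^x\rme^{bx/2}\,W(t)\ ,\qquad
c_+=-2\kappa^{1/2}x^x\rme^{bx/2}\,\partial_tW(t)\ ,\qquad t=x\xi\ .
\end{equation}
Substitution shows that these functions satisfy the differential equations
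(\ref{ZS}) with $u=\kappa'/2\kappa$. To obtain the integral equations, expand
in $1/\xi$ at fixed $t$. The leading term is 1. Each further coefficient is
analytic off the negative axis and bounded at the origin.

\emph{Behavior at infinity.} For $c_\pm=c_{\rm e}\pm c_{\rm o}$, (\ref{ZS})
reads $c_{\rm o}=(c_{\rm o}'-uc_{\rm e})/x$ and
$c_{\rm e}=1+\partial^{-1}(uc_{\rm o})$. Iteration gives a unique formal
solution, in which $c_\pm-1$ contains only negative powers of $x$. The
large-$t$ series of (\ref{whit}) must equal this solution. So every further
coefficient vanishes at infinity.

\emph{Discontinuity.} The jump of $t^{-\nu}W_{\nu,1/2}(t)$ from $-t-i0$ to
$-t+i0$ is \cite{DLMF}
\[
\frac{2\pi i\;t^{-\nu}\,W_{-\nu,1/2}(t)}{\Gamma(1-\nu)\,\Gamma(-\nu)}\ .
\]
With $\nu=x$, the jump of $c_-$ at $-x$ is therefore
$-2\pi i\,\mu(x)c_-(x)$. Expressing $c_+$ through $c_-$ by (\ref{ZS}) shows
that its jump is $+2\pi i\,\mu(x)c_+(x)$.

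Cauchy's formula now gives $c_\pm=1\mp\A c_\pm$, order by order. Finally
$c_+(0)=\kappa^{1/2}$, so $\lambda=\tanh\varphi$, and (\ref{B0}) follows.

\section{The 4-loop integral}\label{app:four}

Ludwig and Wiese \cite{LW} showed that at $k=0$ the OPE coefficient of five
perturbing operators consists of terms proportional to $h^4$ and of
\begin{equation}
T=-d_2\sum_{i<j\le4}X_{ij}\Big(\frac1{z_{i5}\bar z_{j5}}+\text{c.c.}\Big)\ ,
\qquad X_{12}=\frac{D_1D_2}{|z_{34}|^2}\ ,\qquad
D_i=\frac1{z_{i4}\bar z_{i3}}-\text{c.c.}
\end{equation}
The other $X_{ij}$ follow by permutation. This part adds $g^5\int T/5!$ to the
effective coupling at scale $L$. Four points are integrated, each with measure
$\rmd^2z/2\pi$, and $a$ is the short-distance cutoff. (The positive coupling of
\cite{LW} decreases with $L$. Reversing its sign leaves this term unchanged.)

\emph{A sum rule.} Let $\gamma_i$ be $(-1)^i$ times the oriented area of the
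triangle formed by the other three of the points $1,\dots,4$. Then
$\sum\gamma_i=\sum\gamma_iz_i=0$, and
$X_{ij}=16\gamma_i\gamma_j|z_{ij}|^2/\prod_{m<n}|z_{mn}|^2$. Since
\[
\sum_{i<j}\gamma_i\gamma_j|z_{ij}|^2
=\Big(\sum\gamma_i\Big)\Big(\sum\gamma_j|z_j|^2\Big)
-\Big|\sum\gamma_iz_i\Big|^2=0\ ,
\]
we have
\begin{equation}\label{sumrule}
\sum_{i<j}X_{ij}=0\ .
\end{equation}
By power counting, a single term of $T$ has just one marginal subregion, where
the points $1,\dots,4$ coalesce. By (\ref{sumrule}), the sum converges there.
So $\int T$ has a universal logarithm. The six terms separately do not, and one
cannot replace $T$ by six times one of them, as was done in \cite{LW}.

\emph{Integration.} The integral over $z_5$ gives
$d_2\sum X_{ij}\ln|z_{ij}|^2$. By (\ref{sumrule}) we may subtract
$\frac16\sum_{m<n}\ln|z_{mn}|^2$ from each logarithm. The six terms are then
separately homogeneous, and contribute equally. In the term $X_{12}$ the
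integral over $z_{34}$ gives $\ln(L/a)$, and we set $z_3=0$, $z_4=1$. Because
$D_i$ is odd under $z_i\to\bar z_i$, only $\frac56\ln|z_{12}|^2$ survives. Thus
\begin{equation}
\int T=5\,d_2\,\mathcal J\ln\frac La\ ,\qquad
\mathcal J=\int\frac{\rmd^2z_1\,\rmd^2z_2}{(2\pi)^2}\,D_1D_2\ln|z_{12}|^2\ .
\end{equation}
With $z=\rme^{t+i\vartheta}$ one has
\begin{align}
D\,\rmd^2z&=-2i\sum_{n\ge1}\rme^{-n|t|}\sin n\vartheta\;\rmd t\,\rmd\vartheta\ ,
\nonumber\\
\ln|z_{12}|^2&=2\max(t_1,t_2)
-2\sum_{n\ge1}\frac{\rme^{-n|t_1-t_2|}}n\cos n(\vartheta_1-\vartheta_2)\ .
\end{align}
The angular integrals leave
\begin{equation}
\mathcal J=\sum_{n\ge1}\frac2n\int\rmd t_1\,\rmd t_2\;
\rme^{-n(|t_1|+|t_2|+|t_1-t_2|)}=\sum_{n\ge1}\frac2n\cdot\frac3{2n^2}
=3\zeta_3\ .
\end{equation}
The contribution to $\rmd g/\rmd l$ is
$15\zeta_3\,d_2\,g^5/5!=\zeta_3\,d_2\,g^5/8$, in agreement with (\ref{four}).

\end{document}
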